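\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}

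\begin{document}

\title[Numerically trivial automorphisms]{Numerically trivial automorphisms
of K\"ahler elliptic surfaces: a short proof and a formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic surfaces, K\"ahler surfaces, numerically trivial
automorphisms, Mordell--Weil group, multiple fibres}
\subjclass[2010]{14J50, 14J27, 32Q15}

\begin{abstract}
We give a short computation of the group $\Aut_\QQ(S)$ of numerically trivial
automorphisms of a K\"ahler elliptic surface with $\chi(S)>0$ and $p_g(S)>0$.
The group acts trivially on the base, and it depends only on the Jacobian
surface and on the multiplicities of the reducible fibres. This reproves the
theorem of Catanese and Sch\"utt on families with fixed Jacobian. An example
shows that their constancy assertion can fail if these multiplicities are
allowed to change.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
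\tableofcontents

\section{Introduction}

The subject of this note is the main theorem of Catanese and Sch\"utt
\cite{CS26}. It concerns the group
\[
\Aut_\QQ(S)=\{\s\in\Aut(S)\mid \s^*=\id \text{ on } H^*(S,\QQ)\}
\]
of a compact K\"ahler surface with a relatively minimal elliptic fibration
$f\colon S\to B$, in the range $\chi(S):=\chi(\hol_S)>0$, $p_g(S)>0$. We write
$\Aut_{B,\QQ}(S)$ for the subgroup defined by $f\circ\s=f$.

These groups were long thought to be trivial (\cite{Pe80}, \cite{Cai09}). For
algebraic $S$, Catanese, Liu and Sch\"utt \cite{CLS24} showed that they can be
arbitrarily large, and that they embed into the torsion of the Mordell--Weil
group $\MW(J)$ of the Jacobian surface $J=J(S)$. In the K\"ahler setting,
\cite[Theorem 1.1]{CS26} asserts that $\Aut_\QQ(S)=\Aut_{B,\QQ}(S)$, and that
this group is constant in a connected smooth family with fixed Jacobian.

Our approach is to compute the group of a single surface. For $v\in B$, let
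$m_v=m_v(S)\geq1$ be the multiplicity of the fibre of $f$ over $v$. For
$P\in\MW(J)$, let $c_v(P)$ be the component of the fibre $J_v$ met by $P$,
viewed as an element of the component group of $J_v$. Let $T_P$ be the
automorphism of $S$ which translates the smooth fibres by $P$.

\begin{thm}\label{formula}
Let $f\colon S\to B$ be a relatively minimal K\"ahler elliptic surface with
$\chi(S)>0$ and $p_g(S)>0$. Then $\Aut_\QQ(S)=\Aut_{B,\QQ}(S)$, and
$P\mapsto T_P$ is an isomorphism
\[
\{P\in\MW(J)_\tor \mid m_v\,c_v(P)=0 \text{ for all } v\in B\}
\ \xrightarrow{\ \sim\ }\ \Aut_\QQ(S).
\]
\end{thm}

This determines the group for every member of every family with fixed
Jacobian. As to constancy, the situation is as follows.

\begin{thm}\label{main}
Let $\sS\to\sB$ be a smooth family, with $\sB$ connected, of relatively minimal
K\"ahler elliptic surfaces $S_t\to B$ which share the Jacobian $J$ and satisfy
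$\chi(S_t)>0$, $p_g(S_t)>0$.
\begin{enumerate}
\item For every $t$ we have $\Aut_\QQ(S_t)=\Aut_{B,\QQ}(S_t)$.
\item This subgroup of $\MW(J)_\tor$ does not depend on $t$ if either
\begin{enumerate}
\item[(a)] $m_v(S_t)$ is independent of $t$ for each $v$ with $J_v$ reducible,
or
\item[(b)] for each $P\in\MW(J)_\tor$, the translations $T_P$ of the surfaces
$S_t$ form a continuous self-map of $\sS$.
\end{enumerate}
\item Constancy fails in general: there is such a family over a disc, with
projective fibres, where $\Aut_\QQ(S_0)$ is nontrivial and $\Aut_\QQ(S_t)$ is
trivial for $t\neq0$.
\end{enumerate}
\end{thm}

The statement of \cite[Theorem 1.1]{CS26} mentions neither (a) nor (b). Its
proof, through Ehresmann's theorem, tacitly uses (b). The families to which it
is applied there have multiple fibres of fixed positions and orders, so they
satisfy (a). Thus (1) and (2) recover the theorem under either reading, and its
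applications are unaffected. If the multiple fibres may move freely, as the
wording permits, then the constancy assertion is false by (3).

\medskip

Most of the work in the proof of \cite{CS26} goes into the triviality of the
action on $B$ (Proposition 3.4 there). It uses the Shioda--Tate formula,
separate estimates with and without additive fibres, and finally lattice theory
and the Torelli theorem for a K3 surface with a fibre of type $\I_{14}^*$. We
keep the opening step, in which the Lefschetz formula reduces the problem to
two invariant fibres over $\PP^1$. The rest is replaced by evaluating the
identity $\s^*\om=\om$, for a holomorphic $2$-form $\om$, at one fixed point.

Several ingredients come from earlier work. Du and Liu used the canonical
system to control the action on $B$ when $\chi(S)\geq3$
\cite[proof of Theorem 3.1]{DL23}. Fixed points on singular fibres are analysed
in \cite{Cai09} and \cite[Section 2]{CLS24}, and at an additive fibre we use
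the local remark on symplectic automorphisms familiar from \cite{Nik80}.
Lemma \ref{translation} is known, and we include its short proof (see
\cite[Lemma 2.9]{DL23}, \cite[Proposition 3.4]{CLS24},
\cite[Proposition 3.9]{CS26}). For algebraic surfaces, translations preserving
all fibre components are studied in \cite[Section 5]{DM22} in the rational
case, and \cite[Section 6]{CLS24} uses multiple fibres to make torsion
translations numerically trivial.

Section \ref{s:jac} collects classical facts and computes the action of $T_P$
on fibre components. Section \ref{s:proof} proves Theorem \ref{formula} and
parts (1), (2) of Theorem \ref{main}. Section \ref{s:example} contains the
example for part (3), which is not used elsewhere.

\section{The Jacobian surface and its translations}\label{s:jac}

Let $f\colon S\to B$ be a relatively minimal compact elliptic surface, and let
$B^*$ be the set of regular values of $f$. Write the fibres as $F_v=m_vF'_v$
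with $F'_v$ indivisible. The facts recalled before Lemma \ref{components} are
standard; see \cite{Kod63}, \cite[Chapter V, \S\S7--12]{BPV84} and
\cite[Chapter I]{FM94}.

\subsection{Fibres and invariants}
A fibre is either of type ${}_m\I_n$ with $m\geq1$, $n\geq0$, or additive, and
additive fibres are not multiple. Every fibre has $b_1\leq2$. The components of
a reducible fibre are smooth rational $(-2)$-curves. An additive fibre with at
least four components is a tree with normal crossings in which some component
meets at least three others.

The Euler number is $e(S)=\sum_v e(F_v)=12\chi(S)$. There is a line bundle $L$
of degree $\chi(S)$ on $B$ with
\begin{equation}\label{canonical}
K_S=f^*(K_B+L)+\sum_v(m_v-1)F'_v,\qquad p_g(S)=h^0(K_B+L).
\end{equation}

\subsection{The Jacobian surface}
The Jacobian $J\to B$ is the relatively minimal elliptic surface with a zero
section $O$ which extends the family $\Pic^0(F_v)$, $v\in B^*$. It is
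projective, $J_v$ has the same type as $F'_v$, and $O^2=-\chi(S)$. Over $B^*$,
the group $J_v$ acts simply transitively on $F_v$ by translations.

The smooth locus of $J\to B$ is a family of complex Lie groups. At an additive
fibre the identity component is $\CC$. Multiplication by an integer $N\geq1$ is
a local biholomorphism along $O$, so that
\begin{equation}\label{disjoint}
\text{a torsion section which meets $O$ is equal to $O$.}
\end{equation}

\subsection{Kodaira's local models}
Let $\De$ be a small disc centred at $v$, with coordinate $z$, and put
$\De^*=\De\setminus\{v\}$.
\begin{enumerate}
\item[(K1)] An elliptic fibration over $\De$ has a section if its central fibre
is not multiple. For two relatively minimal fibrations with sections, any
isomorphism over $\De^*$ which matches the sections extends over $\De$.
\item[(K2)] If $J_v$ has type $\I_n$ with $n\geq1$, then for suitable $z$ the
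surface $J|_\De$ is Kodaira's model $M_n$, whose smooth fibres are
$\CC^*/z^{n\ZZ}$. A section of $M_n$ is given by a function $z^ku(z)$ with $u$
a unit, and it meets the component $k\in\ZZ/n$. Translation by it extends to
$M_n$ and rotates the central cycle, components and nodes alike, by $k$ steps.
\item[(K3)] If $F_v$ has type ${}_m\I_n$, the normalized pull back
$\widetilde S$ of $S|_\De$ under $z=s^m$ is an unramified cyclic covering of
$S|_\De$ of degree $m$. Its central fibre is not multiple and has type
$\I_{mn}$.
\end{enumerate}

\begin{lem}\label{components}
Let $P\in\MW(J)_\tor$. Translation by $P$ extends from $f^{-1}(B^*)$ to an
automorphism $T_P$ of $S$. It preserves each component of $F_v$ if and only if
$m_vc_v(P)=0$.
\end{lem}

\begin{proof}
Both claims are local on $B$. Suppose that $F_v$ is additive. Then $m_v=1$, and
by (K1) we may replace $S$ by $J$. There the translation is birational, hence
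biregular by relative minimality. If it preserves the identity component, then
$c_v(P)=0$. Conversely, if $c_v(P)=0$, then $P(v)$ is a torsion element of
$\CC$, so $P=O$ by \eqref{disjoint}.

Suppose that $F_v$ has type ${}_m\I_n$. By (K1)--(K3), $\widetilde S$ is a
smooth family of elliptic curves if $n=0$, and is the model $M_{mn}$ with
fibres $\CC^*/s^{mn\ZZ}$ if $n\geq1$. So translation by $P$ extends to
$\widetilde S$. It commutes with the covering group on a dense open set, hence
everywhere, and therefore descends to $S|_\De$.

For $n=0$ nothing more is to be shown. For $n\geq1$, represent $P$ by
$z^ku(z)=s^{mk}u(s^m)$, where $k\equiv c_v(P)\bmod n$. The translation rotates
the cycle of length $mn$ by $mk$ steps. This cycle is an unramified covering of
the cycle $F'_v$ of length $n$, which is thus rotated by $mk\bmod n$ steps.
\end{proof}

\section{K\"ahler elliptic surfaces of positive geometric genus}\label{s:proof}

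In this section $S$ is as in Theorem \ref{formula}. We use three general
results.

\begin{enumerate}
\item[(G1)] For a compact K\"ahler manifold $X$, the group
$\Aut_\QQ(X)/\Aut^0(X)$ is finite (\cite{Fuj78}, \cite{Lie78}).
\item[(G2)] If a holomorphic vector field on such an $X$ has nonempty zero set
$Z$, then $H^{p,q}(X)=0$ for $|p-q|>\dim Z$ (\cite{CL73}).
\item[(G3)] An automorphism $\s$ of finite order of a compact complex manifold
or compact curve $X$ satisfies the topological Lefschetz formula
$e(X^\s)=\sum_i(-1)^i\operatorname{tr}(\s^*|H^i(X,\QQ))$.
\end{enumerate}

Since $e(S)>0$, every vector field on $S$ has a zero. Since $p_g(S)>0$, a
holomorphic one then vanishes identically by (G2). Hence $\Aut_\QQ(S)$ is
finite by (G1).

Let $\s\in\Aut_\QQ(S)$. It fixes every holomorphic $2$-form, because
$H^0(K_S)\subset H^2(S,\CC)$. For a fibre component $C$ we have
$\s(C)\cdot F_v=C\cdot F_v=0$, so $\s$ permutes the fibres and induces an
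automorphism $\s_B$ of $B$. If $C$ lies in a reducible fibre, then
$\s(C)\cdot C=C^2<0$. Therefore
\begin{equation}\label{preserved}
\text{$\s$ preserves each component of each reducible fibre.}
\end{equation}

\subsection{The action on the base}

Recall that an automorphism of finite order can be linearized at a fixed point.
In particular, on a connected manifold it is the identity if its differential
at one fixed point is.

\begin{prop}\label{base}
We have $\Aut_\QQ(S)=\Aut_{B,\QQ}(S)$.
\end{prop}

\begin{proof}
Let $\s\in\Aut_\QQ(S)$ and suppose that $\s_B\neq\id$. By (G3),
$e(S^\s)=12\chi(S)>0$, so $\s_B$ has a fixed point. As $\s_B$ acts trivially on
$H^1(B,\QQ)\subset H^1(S,\QQ)$, it has exactly $e(B)$ fixed points. Thus
$B=\PP^1$ and there are two of them. Moreover $\chi(S)\geq2$, by
\eqref{canonical} and $p_g(S)>0$.

Consequently one of the two fixed points, say $v$, satisfies
$e(F_v^\s)\geq12$. By (G3), $e(F_v^\s)\leq 1+2+b_2(F_v)$, so $F_v$ has at least
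nine components. By \eqref{preserved}, $\s$ fixes every point where two of them
meet. The line bundle $K_B+L=\hol_{\PP^1}(\chi(S)-2)$ has a section which does
not vanish at $v$. By \eqref{canonical}, there is a holomorphic $2$-form $\om$
whose divisor near $F_v$ is $(m_v-1)F'_v$.

If $F_v$ is additive, some component $C\cong\PP^1$ contains three fixed points,
and so is fixed pointwise. At $p\in C$ the differential $d\s_p$ has an
eigenvalue $1$. It has determinant $1$, since $\s^*\om=\om$ and $\om(p)\neq0$.
Being of finite order, it is the identity. Hence $\s=\id$, a contradiction.

If $F_v$ has type ${}_m\I_n$, choose coordinates $x,y$ at a node $p$ with
$z\circ f=(xy)^m$. Then
\[
\om=u\,(xy)^{m-1}dx\wedge dy,\qquad \s^*x=\alpha x,\qquad \s^*y=\beta y,
\]
with units $u,\alpha,\beta$. Evaluating at $p$ gives
\[
1=\frac{\s^*\om}{\om}(p)=\bigl(\alpha(p)\beta(p)\bigr)^m
=\frac{\s_B^*z}{z}(v).
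\]
So $\s_B$ has derivative $1$ at $v$. Hence $\s_B=\id$, again a contradiction.
\end{proof}

\subsection{The action on the fibres}

\begin{lem}\label{translation}
Every $\s\in\Aut_{B,\QQ}(S)$ equals $T_P$ for some $P\in\MW(J)_\tor$.
\end{lem}

\begin{proof}
Locally over $B^*$, a nonzero holomorphic $2$-form can be written as
$dz\wedge\eta_z$. Here $\eta_z$ is a holomorphic $1$-form on $F_z$, nonzero for
general $z$. Since $\s$ fixes $\eta_z$, it is a translation on the general
fibre, and by continuity on every smooth fibre. This defines a holomorphic
section $P$ of $J$ over $B^*$, killed by the order $N$ of $\s$. Its image is a
connected component of the algebraic \'etale covering of $B^*$ formed by the
$N$-torsion points. So $P$ is algebraic and extends to $B$.
\end{proof}

\begin{lem}\label{leray}
Let $P\in\MW(J)_\tor$. If $T_P$ preserves every fibre component, then
$T_P\in\Aut_\QQ(S)$.
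\end{lem}

\begin{proof}
We claim that $T_P$ acts trivially on the sheaves $R^qf_*\QQ$, that is, on
their stalks $H^q(F_v,\QQ)$. This is clear for $q=0$, holds by hypothesis for
$q=2$, and holds on smooth fibres because translations are homotopic to the
identity.

For $q=1$ and $F_v$ singular, it suffices that
$H^1(F_v,\QQ)=H^1(S|_\De,\QQ)$ injects into $H^1(F,\QQ)$ for a nearby smooth
fibre $F$. Now $H_1(S|_{\De^*},\QQ)$ is spanned by $H_1(F,\QQ)$ and by the
boundary of a small disc transversal to a component of $F_v$. It surjects onto
$H_1(S|_\De,\QQ)$, where that boundary vanishes. This proves the claim.

By the Leray spectral sequence, $T_P^*$ is unipotent on $H^*(S,\QQ)$. It has
finite order, so it is the identity.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{formula}]
By Proposition \ref{base} and Lemma \ref{translation}, $\Aut_\QQ(S)$ lies in
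the image of the injective homomorphism $P\mapsto T_P$ on $\MW(J)_\tor$. By
\eqref{preserved} and Lemma \ref{leray}, $T_P$ is numerically trivial exactly
when it preserves all fibre components. By Lemma \ref{components}, this means
that $m_vc_v(P)=0$ for all $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (1) and (2)]
Part (1) is Proposition \ref{base}. Under (a), the subgroup in Theorem
\ref{formula} is the same for all $t$, because $c_v=0$ when $J_v$ is
irreducible. Under (b), we argue as in \cite{CS26}. Each $T_P$ induces an
endomorphism of the local system $H^*(S_t,\QQ)$ on the connected space $\sB$,
and this is the identity for all $t$ or for none. By Theorem \ref{formula},
there are no other automorphisms to consider.
\end{proof}

The formula also gives \cite[Theorem 1.2]{CS26}, with no need to deform $S$ to
an algebraic surface.

\begin{cor}\label{trivial}
The group $\Aut_\QQ(S)$ is finite abelian, with at most two generators. It is
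trivial if some fibre is additive, and also if no reducible fibre is multiple.
\end{cor}

\begin{proof}
By \eqref{disjoint}, the finite group $\Aut_\QQ(S)$ embeds into a smooth fibre
of $J$. Let $T_P\in\Aut_\QQ(S)$. If $F_v$ is additive, then $c_v(P)=0$, and
$P=O$ as in the proof of Lemma \ref{components}. If no reducible fibre is
multiple, then $c_v(P)=0$ for all $v$. By Lemmas \ref{components} and
\ref{leray}, translation by $P$ is then numerically trivial on $J$. Hence
$P\cdot O=O^2<0$, and $P=O$.
\end{proof}

\section{Families with moving multiple fibres}\label{s:example}

A multiple singular fibre can split, under deformation, into a multiple smooth
fibre and non-multiple singular fibres. This goes back to Moishezon
\cite{Moi77}; see also \cite[Section 6]{OV01}. We arrange such a splitting
while keeping the Jacobian fixed.

\begin{proof}[Proof of Theorem \ref{main}, (3)]
Let $J\to\PP^1$ be the elliptic K3 surface
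\[
y^2=x(x^2+z^4x+z^8-1),
\]
a member of the family studied in \cite{vGS07}. Its discriminant is
$16(z^8-1)^2(4-3z^8)$. There are eight fibres $\I_2$ over $z^8=1$ and eight
fibres $\I_1$ over $3z^8=4$. The section $P=(0,0)$ has order $2$ and meets the
non-identity component of each $\I_2$. By (K2), $T_P$ exchanges the two
components and the two nodes of such a fibre, so it acts freely on it.

Let $D=\{t\in\CC\mid |t|<1/2\}$. Consider the double covering
$\sY\to J\times D$ defined by
\[
s^2=z^8-1+t^2,
\]
which is unramified over $z=\infty$. The involution
$(p,t,s)\mapsto(T_P(p),t,-s)$ of $\sY$ is free, because the fibres of $J$ over
$z^8=1-t^2$ are smooth or of type $\I_2$. Let $\sZ$ be the quotient. It maps to
$\PP^1\times D$.

The branch curve in $J\times\{t\}$ is smooth for $t\neq0$, and has sixteen
nodes for $t=0$. At each node we can write $z^8-1=\xi\eta$ in local coordinates
on $J$. Thus $\sZ\to D$ is smooth except at eight points, near which $\sZ$ has
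the equation
\[
\xi\eta=(s-t)(s+t).
\]
Following \cite{At58}, blow up the ideal $(\xi,s-t)$ near each of them. This
changes nothing outside these points, so we obtain a proper holomorphic map
$\sS\to D$. The two charts of the blow up are
\[
s-t=\lambda\xi,\quad \eta=\lambda(s+t)\qquad\text{and}\qquad
s+t=\mu\eta,\quad \xi=\mu(s-t).
\]
They have coordinates $(\xi,\lambda,t)$ and $(\eta,\mu,t)$, so $\sS\to D$ is
smooth. Its fibre $S_t$ equals the fibre $Z_t$ of $\sZ$ for $t\neq0$, and
$S_0$ is the minimal resolution of the eight nodes of $Z_0$. Each $S_t$ is
therefore projective.

Away from the points $z^8=1-t^2$, the fibration $S_t\to\PP^1$ is obtained by
regluing pieces of $J$ by $\id$ or by the translation $T_P$. Hence $J(S_t)=J$.
Over each of these eight points $v$, the fibre of $Z_t$ is twice the curve
$J_v/T_P$. For $t\neq0$ this curve is smooth elliptic. For $t=0$ it is
irreducible with one node, located at the singular point of $Z_0$. On $S_0$ the
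function $z^8-1$ equals $(\lambda\xi)^2$ and $(\mu\eta)^2$ in the two charts,
so the fibre becomes ${}_2\I_2$. The singular fibres are thus
\[
S_0:\ \ 8\times\I_1,\ \ 8\times{}_2\I_2;\qquad\quad
S_t\ (t\neq0):\ \ 8\times\I_1,\ \ 8\times\I_2,\ \ 8\times{}_2\I_0.
\]
Every $S_t$ is relatively minimal with $e(S_t)=24$. So $\chi(S_t)=2$, and
$p_g(S_t)=1$ by \eqref{canonical}.

By Theorem \ref{formula}, the involution $T_P$ belongs to $\Aut_\QQ(S_0)$. By
Corollary \ref{trivial}, $\Aut_\QQ(S_t)$ is trivial for $t\neq0$.
\end{proof}

\begin{remark}
The example can be checked without Theorem \ref{formula}. For $t\neq0$ all
multiple fibres have smooth support, so the group is trivial by
\cite[Theorem 1.1 (iii)]{CLS24}. On $S_0$ the involution $T_P$ is induced by
$s\mapsto-s$. It fixes the nodes of the eight fibres $\I_1$ and one smooth
rational curve in each double fibre, and nothing else. Its Lefschetz number is
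therefore $8+16=24=\dim H^*(S_0,\QQ)$, so it is numerically trivial.

One also sees why condition (b) fails. The map $s\mapsto-s$ carries the ideal
$(\xi,s-t)$ to $(\xi,s+t)$, and so exchanges the two small resolutions. Thus
$T_P$ is biholomorphic on each $S_t$, but only bimeromorphic on $\sS$.
\end{remark}

\end{document}
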